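\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathsf{c}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\sQ}{{}^*\Q}
\newcommand{\sL}{{}^*\!\Lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\title[Finiteness of positive monotone GKM spaces]{On the finiteness of the Chern numbers and the cohomology rings of positive monotone Hamiltonian GKM spaces}
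\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\M,\omega)$ be a compact, connected symplectic manifold of dimension $2n$ with $\cc_1=[\omega]$. Suppose that a torus acts on it in a Hamiltonian way, with isolated fixed points and with pairwise independent weights at each of them. We prove that, for fixed $n$, there are only finitely many possibilities for the integral cohomology ring of $\M$ together with its Chern classes. In particular the Chern numbers and the Hilbert polynomial take finitely many values. This is a symplectic counterpart of the boundedness theorem of Koll\'ar, Miyaoka and Mori for Fano manifolds. It answers, for all GKM spaces, a question of Konstantis, Sabatini and Zoller, who proved the finiteness of the Chern numbers when the Euler characteristic is fixed and any three weights at a fixed point are independent.

The first step is to show that the equivariant quantum cohomology of $\M$ is an integral domain. It follows that any two fixed points are joined by a chain of invariant spheres of total area at most $2n$, and this bound is sharp.
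\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $(\M,\omega)$ be a compact, connected symplectic manifold of dimension $2n$, and let $\cc_j\in H^{2j}(\M;\Z)$ be its Chern classes. The \emph{geography problem} asks which Chern numbers occur within a given class of such manifolds. For manifolds carrying a circle action with isolated fixed points, Sabatini \cite{Sa} showed that the answer depends strongly on the \emph{index} $k_0$, the divisibility of $\cc_1$. For a Hamiltonian action one has $k_0\leq n+1$. The Hilbert polynomial is determined when $k_0\geq n$, and it acquires more and more free parameters as $k_0$ decreases.

These results parallel classical facts about Fano manifolds, for which much more is known. By a theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}, Fano manifolds of a given dimension form a bounded family, so all their topological invariants take finitely many values. The symplectic analogue of a Fano manifold is a \emph{positive monotone} manifold, namely one with $\cc_1=[\omega]$. Without further hypotheses boundedness fails for these: the examples of Fine and Panov \cite{FP} and their coverings have unbounded volume. Konstantis, Sabatini and Zoller ask whether an action with isolated fixed points restores it.

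\begin{question}[{\cite[Question (A)]{KSZ}}]\label{question}
Fix $n$. Do the positive monotone manifolds of dimension $2n$ that carry a Hamiltonian torus action with isolated fixed points fall into finitely many complex cobordism classes?
\end{question}

We study this question for the actions introduced by Goresky, Kottwitz and MacPherson \cite{GKM}, which include those on toric manifolds and on coadjoint orbits.

\emph{Throughout, a \textbf{GKM space} is a compact, connected symplectic manifold with a Hamiltonian action of a compact torus $T$, such that the fixed points are isolated and the weights at each of them are pairwise linearly independent.}

The orbits of dimension at most one in a GKM space form finitely many invariant spheres. These are the edges of an $n$-valent graph $\Gamma$, whose vertices are the fixed points. The \emph{length} $\ell(e)$ of an edge $e$ is the value of $\cc_1$ on its sphere. Following \cite{CK}, we call $\M$ \textbf{positive} if all lengths are positive. Every positive monotone GKM space is positive. Our main result is the following.

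\begin{thm}[{\bf Finiteness}]\label{main}
Fix $n$. Up to isomorphisms preserving the orientation class and the Chern classes, only finitely many graded rings occur as $H^*(\M;\Z)$ for a positive GKM space $\M$ of dimension $2n$. In particular, these spaces fall into finitely many complex cobordism classes.
\end{thm}

For $n=3$ this follows from the computer-assisted classification of Charton and Kessler \cite{CK}. In arbitrary dimension the closest result is \cite[Theorem A]{KSZ}. It gives finitely many cobordism classes of positive monotone GKM spaces under two further assumptions: the Euler characteristic $\chi(\M)$ is fixed, and the action is GKM$_3$, meaning that any three weights at a fixed point are independent. The second assumption excludes, for instance, the manifolds of complete flags. Bounds on $\chi(\M)$ are obtained in \cite{GHS,KSZ} from the Chern number $\cc_1\cc_{n-1}[\M]$, when the index is large enough and the Betti numbers are unimodal.

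The next two theorems remove these assumptions in turn.

\begin{thm}\label{diameter}
Let $\M$ be a positive GKM space of dimension $2n$ and index $k_0$. Then its equivariant quantum cohomology ring is an integral domain, and any two vertices of $\Gamma$ are joined by a path of total length at most $2n$. Consequently
\begin{equation}\label{chi bound}
\chi(\M)\leq 1+n\sum_{j=0}^{\lfloor 2n/k_0\rfloor-1}(n-1)^j .
\end{equation}
\end{thm}

This plays the role of the chain connectedness of Fano manifolds \cite{Ca,KMM}. To prove it, we show that the eigenvalues of quantum multiplication attached to the two ends of a suitable edge are Galois conjugate.

Along an invariant sphere, the normal weights at one end can be matched with those at the other so that matched weights differ by integer multiples of the weight of the sphere. A choice of such matchings is a \emph{connection}, and the integers are its \emph{line Chern numbers}.

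\begin{thm}\label{connection}
For every $n$ there is a constant $C(n)$ such that every positive GKM space of dimension $2n$ has a connection whose line Chern numbers are at most $C(n)$ in absolute value.
\end{thm}

A GKM$_3$ space has a unique connection, which is bounded in \cite{KSZ}, in terms of $n$ and $\chi(\M)$, by means of four-dimensional toric submanifolds. A general GKM space need not have such submanifolds, and an arbitrary connection on it cannot be bounded (see \cite{KSZ}). We argue in two steps. First we count poles in the localization formula for Gromov--Witten invariants. This shows that weights can escape to infinity only in nearly opposite pairs. Then we rule out such pairs by Morse theory on an isotropy submanifold.

Gromov--Witten theory has recently been applied to Hamiltonian GKM spaces by Holmes and Muratore \cite{HM} and by Holmes \cite{Ho}. The splitting of equivariant quantum cohomology over the fixed points goes back to Givental \cite{Gi}. Passing to a larger torus, as we do in Section \ref{sec rings}, follows \cite{Ku,KSZ}, and the reduction to two-dimensional subgraphs used there is due to Guillemin and Zara \cite{GZ2}.

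\subsection{Applications to the geography problem}
The Hilbert polynomial of \cite{Sa} is determined by the index and the Chern numbers. Hence Theorem \ref{main} gives the following.

\begin{corollary}
In each dimension, the volume $\cc_1^n[\M]$ of positive monotone GKM spaces is bounded, and only finitely many Hilbert polynomials occur.
\end{corollary}

The weights themselves are unbounded, because an action can be restricted to subtori. At the level of graphs this is the only source of infinite families.

\begin{corollary}\label{models}
For every $n$ there are finitely many graphs, with edges labelled by vectors in a lattice, such that the weights of any positive GKM space of dimension $2n$ are the images of the labels of one of them under a homomorphism of lattices. In the positive monotone case the moment polytope is, up to translation, a linear image of one of finitely many lattice polytopes.
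\end{corollary}

GKM spaces are simply connected. A closed, simply connected, formal manifold of dimension at least five is determined up to finite ambiguity by its integral cohomology ring and its Pontryagin classes \cite{Su,KT}. We therefore also obtain the following.

\begin{corollary}
For every $n\geq3$, the positive GKM spaces of dimension $2n$ that are formal in the sense of rational homotopy theory have finitely many diffeomorphism types.
\end{corollary}

\begin{rmk}
We do not settle Question \ref{question} for actions that are not GKM; see Example \ref{not GKM}. Also, our proof gives no explicit value for $C(n)$. For positive monotone GKM$_3$ spaces, combining \eqref{chi bound} with \cite[Theorem C]{KSZ} gives explicit bounds on all Chern numbers in terms of $n$ alone.
\end{rmk}

\section{Background and preliminary results}\label{background}

This section fixes notation and collects the known results that we use. The case $n=1$ is trivial, so we assume $n\geq 2$ in the proofs of the main theorems.

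\subsection{GKM graphs}
Let $\M$ be a GKM space with fixed point set $V$. Identify the weight lattice of $T$ with $\Z^r$, and put $R=H_T^*(\mathrm{pt};\Q)=\Sym(\Q^r)$. \emph{The degree of a class always means half of its cohomological degree.} The facts below can be found in \cite{Ki,GKM,GZ1}.

The graph $\Gamma$ is connected. For an oriented edge $e=(p,q)$, let $\alpha_e$ be the weight of its sphere at $p$. The moment images of $q$ and $p$ differ by a positive multiple of $\alpha_e$, so $\Gamma$ has no multiple edges. Restriction to $V$ gives
\begin{equation}\label{gkm}
H_T^*(\M;\Q)=\{f\colon V\to R\;\mid\; \alpha_e \text{ divides } f(p)-f(q)\text{ for every edge } e=(p,q)\}.
\end{equation}
We refer to these conditions as the \emph{congruences}.

The group $H^*(\M;\Z)$ is free and lies in even cohomological degrees. The module $H_T^*(\M;\Z)$ is free over $\Sym(\Z^r)$, and reduces to $H^*(\M;\Z)$ when the variables are set to zero. The pairing $(f,g)=\int_\M fg$ is perfect on both. If $\eu_p$ denotes the product of the weights at $p$, then by \cite{AB,BV}
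\begin{equation}\label{abbv}
\int_\M f=\sum_{p\in V}\frac{f(p)}{\eu_p}.
\end{equation}
We write $[p]$ for the class of degree $n$ that equals $\eu_p$ at $p$ and vanishes at the other fixed points.

Let $e=(p,q)$. Splitting the normal bundle of its sphere, we can number the remaining weights $\beta_j$ at $p$ and $\beta_j'$ at $q$ so that
\begin{equation}\label{conn}
\beta_j-\beta_j'=c_j\,\alpha_e,\qquad c_j\in\Z,\quad j=1,\dots,n-1.
\end{equation}
We call the $\beta_j$ and $\beta_j'$ the \emph{normal weights} of $e$. A connection is a choice of a matching satisfying \eqref{conn} for each edge, and the $c_j$ are its line Chern numbers. Let $\mu(p)$ be minus the sum of the weights at $p$. Since $\ell(e)=2+\sum_j c_j$, we have
\begin{equation}\label{mu}
\mu(q)-\mu(p)=\ell(e)\,\alpha_e .
\end{equation}
From \eqref{abbv} and \eqref{mu} one gets $\sum_e\ell(e)=\cc_1\cc_{n-1}[\M]$, the sum being over unoriented edges. Hence, by \cite[Theorem 1.2]{GS},
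\begin{equation}\label{sum lengths}
\sum_e\ell(e)=\sum_{j=0}^n b_{2j}(\M)\Big[6j(j-1)+\frac{5n-3n^2}{2}\Big]\leq 6n^2\chi(\M).
\end{equation}

Let $\Lambda\subset\Z^r$ be a subgroup, not necessarily saturated. The components of the fixed set of its annihilator in $T$ are called \emph{isotropy submanifolds}. They are GKM spaces for the quotient torus with weight lattice $\Lambda$. Their graphs are the components of the graph obtained from $\Gamma$ by keeping only the edges with weight in $\Lambda$.

The following lemma is standard; compare \cite{GZ1}.

\begin{lemma}\label{kirwan}
Let $\xi\colon\Q^r\to\Q$ be linear and nonzero on all weights, and call a weight $\alpha$ negative if $\xi(\alpha)<0$. Let $h\colon V\to\Q$ satisfy $h(q)<h(p)$ whenever $\alpha_{(p,q)}$ is negative. Then for each $v\in V$ there is a homogeneous class $\tau_v\in H_T^*(\M;\Q)$ such that $\tau_v(v)$ is the product of the negative weights at $v$, and $\tau_v(w)=0$ for all $w\neq v$ with $h(w)\leq h(v)$.
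\end{lemma}

\begin{proof}
Order $V$ by $h$, putting $v$ last among the vertices of its height. Filter $H_T^*(\M;\Q)$ by the first vertex at which a class may be nonzero. By \eqref{gkm}, the graded piece at $w$ embeds in the ideal generated by the product of the $\lambda_w$ negative weights at $w$. By Morse theory for the $\xi$-component of the moment map, the Hilbert series of $H_T^*(\M;\Q)$ is $\sum_w t^{\lambda_w}/(1-t)^r$. So all these embeddings are onto.
\end{proof}

\subsection{Equivariant Gromov--Witten invariants}
Suppose that $\M$ is positive. For $f_1,f_2,f_3\in H_T^*(\M;\Q)$, let $\langle f_1,f_2,f_3\rangle_d$ be the sum of the genus zero equivariant Gromov--Witten invariants over the homology classes on which $\cc_1$ equals $d$.

With the notation of \eqref{conn} and $\alpha=\alpha_e$, define for $k\geq 1$
\begin{equation}\label{edge factor}
\Phi(e,k)=\frac{(-1)^kk^{2k}}{(k!)^2\alpha^{2k}}\;
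\prod_{j:\,c_j\geq0}\;\prod_{a=0}^{kc_j}\Big(\beta_j-\frac ak\alpha\Big)^{-1}
\prod_{j:\,c_j<0}\;\prod_{a=1}^{-kc_j-1}\Big(\beta_j+\frac ak\alpha\Big).
\end{equation}
A \emph{decorated tree of degree $d$} consists of a finite tree, a map from it to $\Gamma$ taking edges to edges, a multiplicity $k\geq1$ on each edge, and three markings $1,2,3$ placed on vertices. We require that the numbers $k\,\ell(e)$ add up to $d$, where $e$ denotes the image of an edge of multiplicity $k$.

Consider a vertex $x$ of the tree that lies over $p$, carries $m$ markings and has valence $b$. Let $w_1,\dots,w_b$ be the quotients $\alpha_e/k$ for the edges leaving it. Put
\[
\Psi(x)=\frac{\eu_p^{\,b-1}}{w_1\cdots w_b}\Big(\frac1{w_1}+\dots+\frac1{w_b}\Big)^{b+m-3}.
\]

\begin{thm}\label{GW}
Let $\M$ be a positive GKM space.
\begin{itemize}
\item[(i)] The invariant $\langle f_1,f_2,f_3\rangle_d$ is symmetric, $R$-trilinear and takes values in $R$. For homogeneous classes it is homogeneous of degree $\sum\deg f_i-n-d$.
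\item[(ii)] It vanishes for $d<0$ and equals $\int_\M f_1f_2f_3$ for $d=0$. For $d>0$,
\begin{equation}\label{localization}
\langle f_1,f_2,f_3\rangle_d=\sum_{\mathcal T}\frac{f_1(p_1)f_2(p_2)f_3(p_3)}{|\Aut \mathcal T|}\prod_{\mathrm{edges}}\frac{\Phi(e,k)}{k}\prod_{\mathrm{vertices}}\Psi(x).
\end{equation}
Here $\mathcal T$ runs over the decorated trees of degree $d$, and $p_i$ is the image of the $i$-th marking.
\item[(iii)] The rule $(f_1*f_2,f_3)=\sum_dQ^d\langle f_1,f_2,f_3\rangle_d$ defines a commutative, associative, unital product on $QH_T(\M)=H_T^*(\M;\Q)[Q]$.
\end{itemize}
\end{thm}

In the algebraic case \eqref{localization} is due to Liu and Sheshmani \cite{LS}, building on \cite{GP}. For symplectic manifolds, the equivariant invariants, their axioms and virtual localization are established in \cite{HS,Hi}; see \cite{HM} for the resulting formula on Hamiltonian GKM spaces. Positivity serves only to group the homology classes by the value of $\cc_1$. The ring $QH_T(\M)$ is the one meant in Theorem \ref{diameter}.

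\section{The quantum cohomology ring and the number of fixed points}\label{sec domain}

In this section we prove Theorem \ref{diameter}. Let $\M$ be a positive GKM space, and let $\dist(p,q)$ be the least total length of a path from $p$ to $q$.

\begin{lemma}\label{trees}
\begin{itemize}
\item[(a)] If $\langle[p],[q],[s]\rangle_d\neq0$, then $\dist(p,q)\leq d\leq 2n$.
\item[(b)] Let $e=(p,q)$. Exactly one tree with a single edge contributes to $\langle[p],[p],[q]\rangle_{k\ell(e)}$, and its contribution is $\eu_p^2\,\eu_q\,\Phi(e,k)/\alpha_e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The invariant is a polynomial of degree $2n-d$. If $d=0$ then $p=q$. If $d>0$, the image of a contributing tree is connected and contains $p$ and $q$.

(b) The tree lies over $e$ and has multiplicity $k$. Its vertex factors are $k/\alpha_e$ at $p$ and $1$ at $q$.
\end{proof}

Call an edge $e=(p,q)$ \emph{essential} if every other path from $p$ to $q$ is longer than $e$. The ends of an inessential edge are joined by a path made of strictly shorter edges. By induction on the length, \emph{the essential edges connect all the vertices of $\Gamma$}.

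Let $K$ be the field of fractions of $R$. The algebra $QH_T(\M)\otimes_{R[Q]}K[[Q]]$ is finite and free over $K[[Q]]$, and modulo $Q$ it is $K^V$. Since idempotents lift uniquely, it is isomorphic to $K[[Q]]^V$. We obtain homomorphisms of $R[Q]$-algebras
\[
\psi_p\colon QH_T(\M)\to K[[Q]],\qquad \psi_p(f)\equiv f(p)\mod Q,\qquad p\in V,
\]
whose kernels have zero intersection.

\begin{lemma}\label{pole}
If $e=(p,q)$ is essential, then the coefficient of $Q^{\ell(e)}$ in $\psi_p([q])$ has a pole along $\alpha_e=0$.
\end{lemma}

\begin{proof}
Put $\ell=\ell(e)$. By \eqref{abbv} and the definition of the product,
\begin{equation}\label{product of points}
[p]*[q]=\sum_{s\in V}\sum_d Q^d\,\langle[p],[q],[s]\rangle_d\,\frac{[s]}{\eu_s}.
\end{equation}
By Lemma \ref{trees} (a), only terms with $d\geq\ell$ occur. Apply $\psi_p$. Modulo $Q$, the series $\psi_p([s])$ is $\eu_p$ if $s=p$ and zero otherwise. Therefore
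\[
\psi_p([q])=Q^{\ell}\,\frac{\langle[p],[p],[q]\rangle_\ell}{\eu_p}+O(Q^{\ell+1}).
\]
Since $e$ is essential, the tree of Lemma \ref{trees} (b) is the only one that contributes. The coefficient of $Q^\ell$ is thus $\eu_p\eu_q\Phi(e,1)/\alpha_e$. No normal weight is proportional to $\alpha_e$. Hence, along $\alpha_e=0$, the product $\eu_p\eu_q$ has a zero of order exactly two and $\Phi(e,1)$ has a pole of order exactly two. The coefficient has a simple pole.
\end{proof}

\begin{prop}\label{same kernel}
If $e=(p,q)$ is essential, then $\psi_p$ and $\psi_q$ have the same kernel.
\end{prop}

\begin{proof}
Let $\mathcal O\subset K$ be the localization of $R$ at the prime ideal $(\alpha_e)$. The product $u$ of all the normal weights of $e$ is a unit of $\mathcal O$. The function equal to $u$ at $p$ and $q$, and to zero elsewhere, satisfies the congruences. So the indicator function of $\{p,q\}$ is an idempotent of $H_T^*(\M;\Q)\otimes_R\mathcal O$.

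This idempotent lifts to $QH_T(\M)\otimes_{R[Q]}\mathcal O[[Q]]$, and cuts out a direct factor $B$. The algebra $B$ is free of rank two over the regular local ring $\mathcal O[[Q]]$. By uniqueness of the lift, both $\psi_p$ and $\psi_q$ factor through $B$. Write $B=\mathcal O[[Q]][y]/(F)$ with $F$ monic and quadratic.

Suppose that $F$ is reducible over the field of fractions of $\mathcal O[[Q]]$. As $\mathcal O[[Q]]$ is integrally closed, the roots of $F$ lie in $\mathcal O[[Q]]$. Then $\psi_p$ takes values in $\mathcal O[[Q]]$, contradicting Lemma \ref{pole}. Hence $F$ is irreducible over that field, and so $\psi_p$ and $\psi_q$ are both injective on $B$. Each of their kernels is the kernel of $QH_T(\M)\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diameter}]
Since the essential edges connect $\Gamma$, all the $\psi_p$ have the same kernel, which must be zero. Thus $QH_T(\M)$ embeds in $K[[Q]]$ and is a domain. In particular $[p]*[q]\neq0$ for all $p,q\in V$. By \eqref{product of points} and Lemma \ref{trees} (a), $\dist(p,q)\leq 2n$.

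Every edge has length at least $k_0$. So every vertex is reached from a given one in at most $\lfloor 2n/k_0\rfloor$ steps. As $\Gamma$ is $n$-valent and $\chi(\M)=|V|$, this gives \eqref{chi bound}.
\end{proof}

Together with \eqref{sum lengths} this yields the following.

\begin{corollary}\label{finite graphs}
For fixed $n$ there are finitely many possibilities for the pair $(\Gamma,\ell)$.
\end{corollary}

\section{The weights along an invariant sphere}\label{sec weights}

We now prove Theorem \ref{connection} by studying an arbitrary sequence $(\M_i)$ of positive GKM spaces of dimension $2n$. We may assume that the actions are effective, so that $r\leq n$.

To avoid passing repeatedly to subsequences, fix a non-principal ultrafilter on the set of indices. A statement holds for \emph{almost all $i$} if it holds on a member of the ultrafilter. By Corollary \ref{finite graphs} we may assume that $\Gamma$, $\ell$ and $r$ do not depend on $i$.

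Let $\sZ\subset\sQ\subset{}^*\R$ be the ordered rings of sequences of integers, rational numbers and real numbers, where two sequences are identified if they agree for almost all $i$. The symbols $\Z$ and $\Q$ denote the constant sequences. An element is \emph{finite} if its absolute value is bounded by a constant, and \emph{infinite} otherwise. It is \emph{infinitesimal} if its absolute value is smaller than every positive constant. The finite elements of $\sZ$ are those of $\Z$. Each oriented edge of $\Gamma$ now has a weight $\alpha_e\in\sZ^r$.

For an edge $e=(p,q)$ and a vector $\beta\in\sZ^r$ not proportional to $\alpha_e$, define the \emph{defect}
\[
\delta_e(\beta)=\#\{\text{weights at }p\text{ in }\beta+\Z\alpha_e\}-\#\{\text{weights at }q\text{ in }\beta+\Z\alpha_e\}.
\]
It depends only on the coset $\beta+\Z\alpha_e$, and it is nonzero for finitely many cosets. Our goal is to show that all defects vanish. The existence of connections gives only the following:
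\begin{equation}\label{total defect}
\text{the defects of the cosets of $\Z\alpha_e$ inside one coset of $\sZ\alpha_e$ add up to zero.}
\end{equation}

\subsection{Symmetry of the defect}
Say that a sequence of rational functions has \emph{finite degree} if the degrees of its numerators and denominators, in lowest terms, are finite. This property is preserved by sums, products and quotients.

\begin{lemma}\label{finite degree}
For every edge $e$ and every $k\geq1$, the function $\Phi(e,k)$ has finite degree.
\end{lemma}

\begin{proof}
We use induction on $d=k\,\ell(e)$, for all edges at once. Let $e=(p,q)$. The invariant $\langle[p],[p],[q]\rangle_d$ is a polynomial of degree at most $2n$. The finite set of trees in \eqref{localization} does not depend on $i$, and the vertex factors and insertions have finite degree. In a tree with at least two edges, every edge factor has finite degree by induction. Hence the one remaining term, given by Lemma \ref{trees} (b), has finite degree too.
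\end{proof}

\begin{prop}\label{symmetry}
For all $e$ and $\beta$ we have $\delta_e(\beta)=\delta_e(-\beta)$.
\end{prop}

\begin{proof}
Let $e=(p,q)$, $\alpha=\alpha_e$ and $m(\beta)=\delta_e(\beta)-\delta_e(-\beta)$. Suppose that $m(\gamma)\neq0$. We consider only vectors in the plane $\sQ\gamma+\sQ\alpha$, and write them as
\[
\beta=u_\beta\gamma+s_\beta\alpha .
\]
After replacing $\gamma$ by another vector of this plane, we may assume that
\begin{equation}\label{u small}
m(\beta)\neq0\quad\Longrightarrow\quad |u_\beta|\leq1 .
\end{equation}

\emph{Step 1: counting poles.} Fix $k\geq1$. For $t\in\Q$ put $z_\beta(t)=k(u_\beta t+s_\beta)$. By \eqref{conn} and \eqref{edge factor}, the order of the pole of $\Phi(e,k)$ along $\gamma=t\alpha$ is
\[
P(t)=\#\{\beta\text{ at }p\mid z_\beta(t)\in\sZ_{\geq0}\}-\#\{\beta\text{ at }q\mid z_\beta(t)\in\sZ_{\geq1}\},
\]
where $\beta$ runs over the normal weights in the plane. By Lemma \ref{finite degree}, $P(t)=0$ for all but finitely many $t\in\Q$. So for fixed $t$ and all large $j\in\Z$,
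\begin{equation}\label{difference}
P(t+j!)-P(t-j!)=0 .
\end{equation}

We compute the contribution of a weight $\beta$ to \eqref{difference} for large $j$. If no positive constant integer multiple of $u_\beta$ lies in $\sZ$, then $z_\beta$ takes a value in $\sZ$ at no more than one point of $\Q$, and $\beta$ contributes nothing. Otherwise $z_\beta(t\pm j!)$ lies in $\sZ$ exactly when $z_\beta(t)$ does. The two numbers $z_\beta(t\pm j!)$ are nonzero. They have the same sign if $s_\beta/u_\beta$ is infinite, and the signs of $\pm u_\beta$ if it is finite.

Call $\beta$ \emph{visible} if some positive constant integer multiple of $u_\beta$ lies in $\sZ$ and $s_\beta/u_\beta$ is finite. Visibility, and the condition $z_\beta(t)\in\sZ$, are unchanged when $\beta$ is replaced by an element of $\pm\beta+\Z\alpha$. Thus \eqref{difference} says that the numbers $m(\beta)$ add up to zero over the visible cosets with $u_\beta>0$ and $z_\beta(t)\in\sZ$.

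If such a coset has $m(\beta)\neq0$, then $u_\beta\in\Q$ by \eqref{u small}. So $s_\beta$ is finite, and $z_\beta(t)\in\sZ$ forces $s_\beta\in\Q$. We have found a finitely supported function $m(u,s)$ on $\Q_{>0}\times\Q/\Z$, with $m(1,0)\neq0$, such that
\begin{equation}\label{progressions}
\sum_{(u,s):\;k(ut+s)\in\Z}m(u,s)=0\qquad\text{for all }k\geq1\text{ and }t\in\Q.
\end{equation}

\emph{Step 2: no such function exists.} Let $u_0$ be the least $u$ in the support of $m$. Choose an integer $D\geq1$ with $Du\in\Z$ for all $u$ in the support. Multiply \eqref{progressions} by $\exp(-2\pi\mathrm{i}\,ku_0t)$ and sum over $t\in\Q/D\Z$. The pair $(u,s)$ occurs for the values $t=(a/k-s)/u$ with $a\in\Z/kuD\Z$. It contributes
\[
m(u,s)\,\exp\Big(2\pi\mathrm{i}\,\frac{ksu_0}{u}\Big)\sum_{a}\exp\Big(-2\pi\mathrm{i}\,\frac{au_0}{u}\Big),
\]
which vanishes if $u>u_0$. Hence $\sum_s m(u_0,s)\exp(2\pi\mathrm{i}\,ks)=0$ for all $k\geq1$. By the Vandermonde determinant, all the $m(u_0,s)$ vanish. This contradicts the choice of $u_0$.
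\end{proof}

\subsection{Clusters}\label{sec clusters}
Two opposite normal weights with large, opposite line Chern numbers almost cancel in \eqref{edge factor}, so the count of poles does not exclude them. For this we use Morse theory.

Let $\gamma_1,\gamma_2\in\sZ^r$ be linearly independent over $\sQ$, and put
\[
\Lambda=\Z\gamma_1+\Z\gamma_2\;\subset\;\sL=\sZ\gamma_1+\sZ\gamma_2 .
\]
Let $\N_i\subset\M_i$ be the isotropy submanifold through a vertex $p$ defined by the $i$-th terms of $\gamma_1$ and $\gamma_2$. Its graph is the same for almost all $i$. The weights of this graph at a vertex are the weights of $\Gamma$ that lie in $\sL$. We call such a weight, or its edge, \emph{short} if it lies in $\Lambda$, and \emph{long} otherwise. The \emph{cluster} $\Delta$ of $p$ is the component of $p$ in the graph of short edges.

A homomorphism $\xi\colon\Lambda\to\Q$ extends $\sZ$-linearly to $\sL$. Call it \emph{admissible} if it is nonzero on the short weights and infinite on the long ones. A long weight has an infinite coordinate, so the $\xi$ that are finite on it form a proper subspace. Hence all $\xi$ outside finitely many lines are admissible.

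Fix an admissible $\xi$, and put $h(w)=\xi(\mu(w)-\mu(p))$ for the vertices $w$ of $\N_i$. For $w\in\Delta$ let $\Theta_w$ be the product of the long negative weights at $w$.

\begin{lemma}\label{cluster classes}
For each $v\in\Delta$ there is a homogeneous function $\tau_v$ from the vertices of $\Delta$ to $\sQ[\gamma_1,\gamma_2]$ which satisfies the congruences along $\Delta$ and has the following properties:
\begin{itemize}
\item[(a)] $\tau_v(v)$ is the product of all the negative weights at $v$, short and long;
\item[(b)] $\tau_v(w)=0$ if $w\neq v$ and $h(w)\leq h(v)$;
\item[(c)] $\Theta_w$ divides $\tau_v(w)$ for every $w\in\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{mu} and positivity, Lemma \ref{kirwan} applies to $\N_i$, $\xi$ and $h$ for almost all $i$. This gives (a) and (b). Since the lengths are constant, $h$ is finite on $\Delta$. A long negative edge from $w\in\Delta$ therefore ends at a vertex where $h$ is negative and infinite. The class $\tau_v$ vanishes there, so the weight of the edge divides $\tau_v(w)$. These weights are pairwise non-proportional, which gives (c).
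\end{proof}

\begin{prop}\label{no defect}
All the defects $\delta_e(\beta)$ vanish.
\end{prop}

\begin{proof}
Call a normal weight $\beta$ of $e$ \emph{defective} if $\delta_e(\beta)\neq0$, and call $e$ \emph{bad} if it has a defective weight. Suppose that bad edges exist.

\emph{Step 1: the choice of a cluster.} By \eqref{total defect}, a bad edge $f$ has two defective weights that differ by an infinite multiple of $\alpha_f$. Among all defective weights of all edges choose one, $\gamma$, of largest Euclidean norm. Let $e=(p,q)$ be its edge and $\alpha=\alpha_e$. Then $|\alpha_f|/|\gamma|$ is infinitesimal for every bad edge $f$, and in particular for $e$. Put $W=\Q\gamma+\Q\alpha$. A vector $x\gamma+y\alpha\in W$ with $x\neq0$ has norm at least $|x||\gamma|/2$. Therefore
\begin{equation}\label{only vertical}
\text{no edge with weight in $W\setminus\Q\alpha$ is bad.}
\end{equation}

Now replace $\gamma$ by a defective weight $x\gamma+y\alpha\in W$ of $e$ with $|x|$ as large as possible. This does not change $W$, and afterwards $\delta_e(k\gamma)=0$ for all integers $k$ with $|k|\geq2$.

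Let $\Delta$ be the cluster of $p$ for $\Lambda=\Z\gamma+\Z\alpha$. Take $\xi(x\gamma+y\alpha)=x+\varepsilon y$, where $\varepsilon\in\Q$ is small and generic. Then $\xi$ is admissible, and a short weight with $x<0$ is negative. Let $n_w$ be the number of short weights at $w\in\Delta$. Let $l_w^+$ and $l_w^-$ be the numbers of positive and of negative long weights there. By Proposition \ref{symmetry},
\begin{equation}\label{not constant}
n_p-n_q=\sum_{k\neq0}\delta_e(k\gamma)=2\delta_e(\gamma)\neq0 .
\end{equation}

Let $f=(w,w')$ be an edge of $\Delta$. On a coset of $\Z\alpha_f$ containing a long weight, $\xi$ is infinite and has constant sign. So Proposition \ref{symmetry} gives $l_w^+-l_{w'}^+=l_w^--l_{w'}^-$. Since $n_w+l_w^++l_w^-$ is the valence of the graph of $\N_i$, it follows that
\begin{equation}\label{balance}
n_w+2l_w^-\quad\text{is constant on }\Delta.
\end{equation}

\emph{Step 2: a vertex without short negative weights.} Consider the subgraph of $\Delta$ induced on the vertices where $n_w$ is maximal. Let $\Delta_0$ be one of its components, and let $v$ minimize $h$ on $\Delta_0$.

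Suppose that a short edge $f=(v,w)$ has negative weight. Then $w\notin\Delta_0$, so $n_w<n_v$. Hence $\delta_f(\beta)>0$ for some $\beta\in\Lambda$. By \eqref{only vertical}, $\alpha_f\in\Z\alpha$. By Proposition \ref{symmetry} also $\delta_f(-\beta)>0$, so $v$ has a weight in each of the cosets $\pm\beta+\Z\alpha_f$. One of these two weights has the form $x\gamma+y\alpha$ with $x<0$. Its edge is short, and is not bad by \eqref{only vertical}. The number of short weights is therefore the same at its two ends. So this edge leads to a vertex of $\Delta_0$ lower than $v$, which is impossible. We conclude that all the negative weights at $v$ are long.

\emph{Step 3: the contradiction.} The function $\tau_v$ of Lemma \ref{cluster classes} has degree $l_v^-$. By \eqref{balance} and part (c) of that lemma, $\tau_v(w)=0$ if $n_w<n_v$, and $\tau_v(w)$ is a scalar multiple of $\Theta_w$ if $w\in\Delta_0$.

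No short weight at $w$ divides $\Theta_w$. So if $w\in\Delta_0$ and $\tau_v(w)\neq0$, the congruences show that $\tau_v$ is nonzero at every neighbour of $w$ in $\Delta$. Starting from $v$, we find that $\tau_v$ is nonzero on $\Delta_0$ and at all its neighbours. But by \eqref{not constant} and the connectedness of $\Delta$, one of these neighbours has $n_w<n_v$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connection}]
Otherwise there is a sequence $(\M_i)$ such that every connection on $\M_i$ has a line Chern number exceeding $i$ in absolute value. By Proposition \ref{no defect}, the normal weights at the two ends of each edge $e$ can be matched so that their differences lie in $\Z\alpha_e$. For almost all $i$ this is a connection on $\M_i$, with line Chern numbers independent of $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
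By Corollary \ref{finite graphs} and Theorem \ref{connection}, finitely many triples consisting of a graph, a connection and its line Chern numbers account for all spaces. Given a triple, take the abelian group with one generator $\alpha_e$ for each oriented edge, subject to $\alpha_{(q,p)}=-\alpha_{(p,q)}$ and to \eqref{conn}. Its quotient by torsion is the required lattice. If $\cc_1=[\omega]$, then by \eqref{mu} the moment polytope is a translate of the convex hull of $\mu(V)$.
\end{proof}

\section{Finiteness of the cohomology ring and of the Chern numbers}\label{sec rings}

We keep the sequence $(\M_i)$ and the notation of Section \ref{sec weights}. By Proposition \ref{no defect} we can fix a connection with constant line Chern numbers. We show that almost all the $\M_i$ have the same cohomology ring and Chern classes.

Let $L\subset\sZ^r$ be the subgroup generated by the weights. It is free of finite rank, possibly larger than $r$. For almost all $i$ there is a homomorphism $\varphi_i\colon L\to\Z^r$ taking each $\alpha_e$ to the corresponding weight of $\M_i$; we discard the other indices. Put $\widetilde R=\Sym(L\otimes\Q)$, and let $\widetilde H$ be the ring of functions $V\to\widetilde R$ that satisfy the congruences.

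By \eqref{conn}, the elementary symmetric functions of the weights belong to $\widetilde H$. Moreover $\sum_pf(p)/\eu_p\in\widetilde R$ for $f\in\widetilde H$, because its poles are simple and the residues at the two ends of each edge cancel. Thus the Chern classes and the integral of $\M_i$ are obtained from $\widetilde H$ by applying $\varphi_i$.

\subsection{Rational coefficients}
Consider the finitely many planes $W\subset L\otimes\Q$ spanned by two weights at a common vertex. For each of them the constructions of Section \ref{sec clusters} apply to $\Lambda=W\cap L$. Choose $\xi\colon L\to\Q$ which is nonzero on all weights and whose restriction to each such $\Lambda$ is admissible for all clusters. Order $V$ by $\xi\circ\mu$, breaking ties arbitrarily.

\begin{lemma}\label{extension}
Every homogeneous function with values in $\widetilde R$ that is defined on an initial segment of $V$, and satisfies the congruences there, extends to a homogeneous element of $\widetilde H$.
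\end{lemma}

\begin{proof}
First let $\Delta$ be a cluster for one of the planes $W$. Along an edge of $\Delta$ the connection matches long negative weights with long negative weights. So $w\mapsto\Theta_w$ satisfies the congruences on $\Delta$, and it is nonzero modulo the weight of each adjacent edge of $\Delta$. It follows that the quotients $\sigma_v(w)=\tau_v(w)/\Theta_w$ from Lemma \ref{cluster classes} satisfy the congruences on $\Delta$. The function $\sigma_v$ vanishes before $v$, and $\sigma_v(v)$ is the product of the short negative weights at $v$. These conditions have constant coefficients in a basis of $W$. Taking the $i$-th terms for a suitable $i$, we may assume that $\sigma_v$ takes values in $\Sym W\subset\widetilde R$.

Now let $f$ be defined on the vertices preceding $w$. Let $\alpha_1,\dots,\alpha_k$ be the weights of the edges from $w$ to earlier vertices $w_1,\dots,w_k$. To extend $f$ to $w$ we must show that $(f(w_j))_j$ vanishes in the cokernel $E$ of the injection
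\[
\widetilde R/(\alpha_1\cdots\alpha_k)\longrightarrow\prod_j\widetilde R/(\alpha_j).
\]
Both modules have projective dimension at most one, so $E$ has projective dimension at most two. Its associated primes therefore have height at most two. It suffices to prove the vanishing after localizing at a prime $\mathfrak p$ of height at most two.

Only the $\alpha_j$ lying in $\mathfrak p$ matter. If there is at most one, the vanishing is clear. Otherwise they span one of the planes $W$. Let $\Delta$ be the corresponding cluster of $w$. On the vertices of $\Delta$ preceding $w$, the function $f$ is an $\widetilde R$-linear combination of the $\sigma_v$. Indeed, at the first vertex $v$ where it is nonzero its value is divisible by $\sigma_v(v)$, so we can subtract a multiple of $\sigma_v$ and continue. The value of this combination at $w$ is congruent to $f(w_j)$ modulo $\alpha_j$ for every $\alpha_j\in W$. This proves the vanishing at $\mathfrak p$.

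Taking the homogeneous part of a solution extends $f$ to $w$, and the lemma follows by induction.
\end{proof}

By Lemma \ref{extension}, for each $v\in V$ there is $\widetilde\tau_v\in\widetilde H$ which vanishes before $v$, and whose value at $v$ is the product of the weights of the edges to earlier vertices. The subtraction argument just used shows that the $\widetilde\tau_v$ form a basis of $\widetilde H$. By \eqref{gkm}, it also shows that the $\varphi_i(\widetilde\tau_v)$ form a basis of $H_T^*(\M_i;\Q)$. We have proved the following.

\begin{prop}\label{rational}
For almost all $i$, the map $\varphi_i$ identifies the graded ring $A=\widetilde H\otimes_{\widetilde R}\Q$ with $H^*(\M_i;\Q)$. Under this identification the Chern classes and the integral do not depend on $i$.
\end{prop}

\subsection{Integer coefficients}
The congruences need not describe integral classes when adjacent weights have common divisors. The next lemma shows that the discrepancy is bounded.

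For a connected subgraph $\Gamma'\subset\Gamma$, let $L'\subset L$ be the subgroup generated by its weights. Let $\widetilde H_\Z(\Gamma')$ be the ring of functions from its vertices to $\Sym L'$ that satisfy the congruences in $\Sym L'$. If $\Gamma'$ is the graph of an isotropy submanifold $\N\subset\M_i$, then the torus $T'$ with weight lattice $\varphi_i(L')$ acts effectively on $\N$.

\begin{lemma}\label{integral}
There is an integer $D(\Gamma')\geq1$, independent of $i$, with the following property. If $\Gamma'$ is the graph of an isotropy submanifold $\N\subset\M_i$, and $f\in\widetilde H_\Z(\Gamma')$ is homogeneous of degree at most $n$, then $D(\Gamma')\,\varphi_i(f)\in H_{T'}^*(\N;\Z)$.
\end{lemma}

\begin{proof}
We use induction on $\Gamma'$. For a single vertex take $D=1$. In general, for each proper connected subgraph $\Gamma''\subset\Gamma'$, with lattice $L''$, choose $C\subset L'$ such that $L''\oplus C$ has finite index $j(\Gamma'')$ in $L'$. Put
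\[
D=D(\Gamma')=\prod_{\Gamma''}j(\Gamma'')^n\,D(\Gamma'').
\]
The restriction of $j(\Gamma'')^nf$ to $\Gamma''$ is a combination of elements of $\widetilde H_\Z(\Gamma'')$ of degree at most $n$, with coefficients in $\Sym C$. By induction, the rational class $F=D\,\varphi_i(f)$ is therefore integral on every isotropy submanifold properly contained in $\N$.

Let $S=H^*_{T'}(\mathrm{pt};\Z)$. As the pairing on $H_{T'}^*(\N;\Z)$ is perfect, it suffices to prove $\int_\N Fg\in S$ for every integral class $g$. This integral lies in $S\otimes\Q$. So it suffices to show that it lies in the localization $S_{(\pi)}$ for each prime number $\pi$.

Let $\N_1,\N_2,\dots$ be the isotropy submanifolds of $\N$ defined by the lattice $\pi\,\varphi_i(L')$. They are proper, since the weights of $\N$ generate $\varphi_i(L')$. Let $\nu_k$ be the equivariant Euler class of the normal bundle of $\N_k$ in $\N$. Multiplication by $\nu_k$ on $H_{T'}^*(\N_k;\Z)$ has as determinant a product of weights not divisible by $\pi$. Hence $\nu_k$ is invertible over $S_{(\pi)}$. By \eqref{abbv},
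\[
\int_\N Fg=\sum_k\int_{\N_k}Fg\,\nu_k^{-1}\;\in\;S_{(\pi)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Choose a sequence $(\M_i)$ whose rings, with their orientation and Chern classes, are pairwise non-isomorphic. By Proposition \ref{rational}, for almost all $i$ we may regard $H^*(\M_i;\Z)$ as a lattice in $A$. It is unimodular for the pairing of $A$.

Suitable integer multiples of the $\widetilde\tau_v$ lie in $\widetilde H_\Z(\Gamma)$. By Lemma \ref{integral} there is thus a lattice $A_0\subset A$ of full rank contained in all these $H^*(\M_i;\Z)$. By unimodularity,
\[
A_0\subset H^*(\M_i;\Z)\subset A_0^\vee ,
\]
where $A_0^\vee$ is the dual lattice. Only finitely many lattices lie between $A_0$ and $A_0^\vee$. Hence infinitely many $\M_i$ have the same integral cohomology ring, integral and Chern classes, which is a contradiction.

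These data determine the Chern numbers, and the Chern numbers determine the complex cobordism class.
\end{proof}

\section{Examples: the role of the hypotheses}\label{examples}

\begin{exm}[{\bf The bound $2n$ is sharp}]
The graph of the toric manifold $(S^2)^n$ is the $n$-cube, and all its edges have length $2$. Opposite vertices are at distance exactly $2n$.
\end{exm}

\begin{exm}[{\bf Large index}]
If $k_0>2n/3$, then \eqref{chi bound} gives $\chi(\M)\leq n^2+1$. For $n\geq7$ this covers the whole range $k_0\geq n-2$ studied in \cite{Sa}. If $k_0=n+1$ it gives $\chi(\M)\leq n+1$, with equality for $\C P^n$.
\end{exm}

\begin{exm}[{\bf Positivity is needed}]
Iterated toric blow-ups of $\C P^2$ have unbounded Euler characteristic. The Hirzebruch surfaces have four fixed points and unbounded line Chern numbers.
\end{exm}

\begin{exm}[{\bf The graph axioms do not suffice}]
The connected $k$-fold cover of the graph of $\C P^2$, with the lifted weights, has a connection, and all its edges have length $3$. It has $3k$ vertices. So Theorem \ref{diameter} does not follow from \eqref{conn} and positivity alone.
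\end{exm}

\begin{exm}[{\bf Actions that are not GKM}]\label{not GKM}
Let a circle act on $S^2$ with weights $\pm\alpha$ at the poles $p$ and $q$. The class $y=[p]+[q]$ satisfies $y*y=\alpha^2+4Q^2$. For the diagonal action on $S^2\times S^2$, the corresponding classes of the two factors therefore satisfy $(y_1-y_2)*(y_1+y_2)=0$. Thus the equivariant quantum cohomology need not be a domain when the fixed points are merely isolated, and the general case of Question \ref{question} requires a further idea.
\end{exm}

\end{document}
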